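\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\reg}{reg}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\abs}{\mathrm{abs}}

\title{\bf $L^q$-cohomology, Kato bounds on the curvature\\ and singularities of codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,g)$ be an incomplete Riemannian manifold whose Weitzenb\"ock curvature has negative part in the Kato class. In the first part of this paper we sharpen Bei's comparison theorem for the $L^q$ and $L^2$ cohomology of $M$. Injectivity needs hypotheses in one degree only, requires no closed range assumption, and holds up to $q=\infty$. We then show that the hypothesis on self-adjoint extensions follows from the curvature bounds when $M$ is $3$-parabolic and the bounds hold in three consecutive degrees. No smaller exponent works in all dimensions. In the second part we treat compact Thom-Mather pseudomanifolds with arbitrary iterated conic metrics. If there are no strata of codimension two, Kato bounds in two consecutive degrees identify intersection cohomology in both degrees with the singular cohomology of the normalization.
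\end{abstract}

\tableofcontents

\section*{Introduction}

Let $(M,g)$ be a Riemannian manifold of finite volume and dimension $m>2$. The basic example is the regular part of a compact Thom-Mather stratified pseudomanifold with an iterated conic metric. In that case, by the work of Cheeger \cite{Ch1} and Youssin \cite{You}, the maximal $L^q$-cohomology is an intersection cohomology whose perversity changes with $q$. So the map
$$\gamma^k_q:H^k_{q,\max}(M,g)\rightarrow H^k_{2,\max}(M,g),\qquad 2\le q\le\infty,$$
induced by $L^q\subset L^2$, need not be bijective. Bei \cite{Bei} found curvature conditions under which it is. To recall them, write $\Delta_k=\nabla^t\nabla+L_k$, let $\ell_k^-$ be the negative part of the lowest eigenvalue of $L_k$, and let $\K(M)$ be the Kato class. Consider the conditions
\begin{gather}
\vol_g(M)<\infty\quad\text{and}\quad W^{1,2}_0(M,g)\hookrightarrow L^{\frac{2m}{m-2}}(M,g),\tag{S}\\
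\ell_k^-\in\K(M)\quad\text{and}\quad \Delta_{k,\abs}=\Delta_k^{\Fr},\tag{$A_k$}
\end{gather}
where $\Delta_{k,\abs}$ and $\Delta_k^{\Fr}$ are the absolute and the Friedrichs extension. The main theorem of that paper \cite[Th. 0.2]{Bei} says that $\gamma_q^k$ is an isomorphism if (S), $(A_{k-1})$ and $(A_k)$ hold, $q<\infty$, and $d_{k-1}$ has closed range in $L^q$ and in $L^2$. The equality of the two extensions is the hardest hypothesis to verify, and it is not invariant under quasi-isometries. This leads to the question that we study:\\

\noindent Which of these hypotheses are needed, and when does the curvature alone decide?\\

We now describe the contents. The first section fixes the notation. The second deals with general manifolds and starts with the following result.

\begin{teo}\label{A}
Assume {\rm (S)} and $(A_k)$. Then for every $2\le q\le\infty$
\begin{itemize}
\item $\gamma_q^k$ is surjective;
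\item $\gamma_q^{k+1}$ is injective;
\item $\im(d_{k,\max,q})$ is closed.
\end{itemize}
In particular {\rm (S)}, $(A_{k-1})$ and $(A_k)$ imply that $\gamma_q^k$ is an isomorphism for all $2\le q\le\infty$. When $q<\infty$, the Sobolev embedding can be replaced by the compactness of $W^{1,2}_0\hookrightarrow L^2$, and the Kato condition by infinitesimal form boundedness.
\end{teo}

Under (S) and $(A_k)$ the first item is essentially \cite[Th. 0.1]{Bei}; the gain is in the other assertions. Our main general result removes the hypothesis on the extensions. It requires neither finite volume nor a Sobolev inequality. Heuristically, $s$-parabolicity means that the singular set has codimension at least $s$.

\begin{teo}\label{B}
Let $(M,g)$ be $s$-parabolic and let $\ell_k^-\in\K(M)$. Then $(A_k)$ holds in each of the following cases:
\begin{enumerate}
\item $s>4-\frac4m$;
\item $s>3$ and $\ell_{k+1}^-\in\K(M)$;
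\item $s>3-\frac1{m-1}$ and $\ell^-_{k-1},\ell_{k+1}^-\in\K(M)$. In this case $(A_{k-1})$ holds too.
\end{enumerate}
Consequently, under {\rm (S)}, $\gamma_q^k$ is an isomorphism for all $2\le q\le\infty$ if $M$ is $4$-parabolic and $\ell^-_{k-1},\ell^-_k\in\K(M)$, or if $M$ is $3$-parabolic and $\ell^-_{k-1},\ell^-_k,\ell^-_{k+1}\in\K(M)$.
\end{teo}

The exponent $3$ is the best one that is independent of the dimension: Prop. \ref{sharp} gives a counterexample for every $s<3$.

The closest results that we know concern functions and the Ricci curvature. Dai, Wang, Wang and Wei \cite{DWWW} proved that an $L^\infty$ metric on a closed manifold, with Ricci curvature bounded below off a set of codimension four, defines an RCD space. Antonelli and Sz\'ekelyhidi \cite{AS} lowered the codimension to any number above $3-\frac1{m-1}$; their paper discusses further related work. The threshold in our third case is theirs, and it comes from the same source, the refined Kato inequality. Their proof uses the Cheng-Yau estimate and Green function bounds, which are not available under the hypotheses of Th. \ref{B}. For scalar operators on the complement of a small set see \cite{BLV}.

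The same methods give an $L^p$-Stokes theorem.

\begin{teo}\label{C}
Let $(M,g)$ be $s$-parabolic, $2<s<\infty$, and let $\ell_k^-,\ell_{k+1}^-\in\K(M)$. If $s\le3$, assume also $(A_k)$ and $(A_{k+1})$. Then $d_{k,\max,p}=d_{k,\min,p}$ for all $\frac s{s-1}\le p\le s$.
\end{teo}

In \cite[Th. 0.3]{Bei} this is proved for $2\le p\le s$, assuming (S), $(A_k)$ and $(A_{k+1})$ whatever the value of $s$. Our range cannot be enlarged in general, see Rmk. \ref{range}.

The third section is about stratified spaces. Let $t$ and $\underline m$ be the top and the lower middle perversity, and let $\mathfrak p_q(c)$ be the largest integer smaller than $c/q$.

\begin{teo}\label{D}
Let $X$ be a compact oriented smoothly Thom-Mather stratified pseudomanifold of dimension $m>2$ with normalization $\widehat X$. Let $g$ be any iterated conic metric on $M=\reg(X)$, and let $1\le k\le m-1$.
\begin{enumerate}
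\item Assume that $X$ has no strata of codimension two and that $\ell_k^-\in\K(M)$. If there are strata of codimension three, assume also that one of $\ell^-_{k-1},\ell^-_{k+1}$ lies in $\K(M)$. Then $(A_k)$ holds.
\item If $(A_k)$ holds, then $\gamma_q^k$ is an isomorphism for all $2\le q\le\infty$. Consequently
$$I^{\underline m}H^k(X,\R)\cong I^{t-\mathfrak p_q}H^k(X,\R)\cong H^k(\widehat X,\R),\qquad 2\le q<\infty.$$
\item If $(A_j)$ holds for $1\le j<m/2$, then $\widehat X$ is a real homology manifold. This is the case if $X$ has no strata of codimension two and the curvature operator of $g$ is bounded below.
\end{enumerate}
\end{teo}

For comparison, \cite[Th. 0.4]{Bei} assumes that $X$ is Witt and that $d+d^t$ is essentially self-adjoint. It obtains an inequality of dimensions from one degree and an equality from two. Strata of codimension two cannot be allowed in the first item (Rmk. \ref{codim2}), and one degree does not give injectivity on general manifolds (Prop. \ref{sharp}). Our metrics are only quasi-isometric to cones, so the curvature bound does not pass to the links, as it does for the asymptotically conic metrics of \cite{BKMR}. The third item is an analogue of Cheeger's theorem for spaces of piecewise constant curvature \cite{Ch2}.

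One case remains open. We do not know whether the adjacent degree is needed in Th. \ref{D}(1), nor whether $3$-parabolicity suffices in Th. \ref{B}(1).

\section{Background material}

\subsection{Closed extensions and parabolicity}

Throughout, $M$ is connected, has no boundary and has dimension $m>2$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, $(\cdot,\cdot)$ for the integral pairing, and $p'=p/(p-1)$. The operator $d_{k,\max,p}$ is the distributional differential on $L^p\Omega^k$, and $H^k_{p,\max}$ is the cohomology of the resulting complex. The closure of $d$ on $\Omega^k_c$ is $d_{k,\min,p}$. We omit $p$ when $p=2$. For $1<p<\infty$ the adjoint of $d_{\max/\min,p}$ is $d^t_{\min/\max,p'}$. The absolute extension is $\Delta_{k,\abs}=d^t_{\min}d_{\max}+d_{\max}d^t_{\min}$, with form domain $\Dom(d_{\max})\cap\Dom(d^t_{\min})$.

The manifold is $s$-parabolic, $s<\infty$, if there are compactly supported Lipschitz functions $0\le\phi_n\le1$ with $\phi_n\to1$ a.e. and $\|d\phi_n\|_s\to0$. The symbol $\phi_n$ always denotes such a sequence.

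Put $D=d+d^t$ and $\xi\cdot u=\xi\wedge u-\iota_\xi u$. Then $D(\phi u)=\phi Du+d\phi\cdot u$ and $|\xi\cdot u|=|\xi||u|$. Let $W$ be the closure of $\Omega_c^\bullet$ for the norm $\|u\|+\|\nabla u\|$. We use the following standard facts.
\begin{itemize}
\item $W\subset\Dom(d_{\min})\cap\Dom(d^t_{\min})$.
\item $W$ contains the compactly supported $W^{1,2}_{\rm loc}$ forms, and the $L^2$ limits of bounded sequences in $W$.
\item If $u\in W$, then $|u|\in W_0^{1,2}$ and $|d|u||\le|\nabla u|$. Also $F(|u|)u\in W$ whenever the fibre map $e\mapsto F(|e|)e$ is Lipschitz.
\item (Maximum principle.) If $f\in W^{1,2}_0$, $\lambda>0$ and $(\Delta_0+\lambda)f\le0$ in distributions, then $f\le0$.
\item (S) implies that $W^{1,2}_0\hookrightarrow L^2$ is compact.
\end{itemize}

\subsection{The Kato class and the resolvent}

A function $V\ge0$ lies in $\K(M)$ if $\|\int_0^\tau e^{-t\Delta_0^{\Fr}}V\,dt\|_\infty\to0$ as $\tau\to0$. Bounded functions do. With $R_\lambda=(\Delta_0^{\Fr}+\lambda)^{-1}$, every such $V$ satisfies
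\begin{equation}\label{kato}
\lim_{\lambda\to\infty}\|R_\lambda V\|_\infty=0,\qquad \int Vf^2\le\|R_\lambda V\|_\infty\big(\|df\|^2+\lambda\|f\|^2\big)\quad(f\in W^{1,2}_0),
\end{equation}
see \cite[Chap. VI--VII]{Gu}. Thus $V$ is \emph{infinitesimally form bounded}: $\int Vf^2\le\epsilon\|df\|^2+C_\epsilon\|f\|^2$ for every $\epsilon>0$. We recall that $L_0=L_m=0$, and that a lower bound on the curvature operator bounds every $L_k$ from below \cite{GaM}.

Suppose that $\ell_j^-$ is infinitesimally form bounded for each degree $j$ occurring in $u\in W$. The Weitzenb\"ock formula and $|d|u||\le|\nabla u|$ give, first on $\Omega_c^\bullet$ and then by density,
\begin{equation}\label{gaff}
\|\nabla u\|\le(1+\epsilon)\|Du\|+C_\epsilon\|u\|\qquad\text{for every }\epsilon>0.
\end{equation}
Since $|Du|\le\sqrt m|\nabla u|$, in these degrees $W$ is the form domain of $\Delta^{\Fr}$. We write
$$G=(\Delta^{\Fr}+\lambda)^{-1},$$
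where $\lambda$ is any sufficiently large number. Then $G\varphi$ is the only solution in $W$ of $(\Delta+\lambda)u=\varphi$.

If $\ell_k^-\in\K(M)$, then $\|e^{-t\Delta_k^{\Fr}}\varphi\|_p\le2e^{Ct}\|\varphi\|_p$ for $1\le p\le\infty$. If (S) holds too, then $e^{-\Delta_k^{\Fr}}$ maps $L^2$ to $L^\infty$. See \cite[Chap. IX]{Gu} and \cite[Th. 1.2]{Bei}. The first bound yields
\begin{equation}\label{res}
\|\lambda G\varphi\|_p\le4\|\varphi\|_p,\qquad1\le p\le\infty.
\end{equation}
In particular, for $\varphi\in\Omega^k_c$ the form $G\varphi$ is smooth and lies in $L^1\cap L^\infty$.

We shall study the commutation property
\begin{equation}
dG\varphi=Gd\varphi\quad\text{for all }\varphi\in\Omega_c^k.\tag{$C_k$}
\end{equation}
By transposition it is equivalent to $d^tG\psi=Gd^t\psi$ for all $\psi\in\Omega_c^{k+1}$. It follows from $(A_k)$ and $(A_{k+1})$, because the absolute resolvent commutes with $d_{\max}$. In the other direction we have:

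\begin{lemma}\label{crit}
If $dG\varphi\in\Dom(d^t_{\min})$ for all $\varphi\in\Omega_c^k$, then $\Delta_{k,\abs}=\Delta_k^{\Fr}$. In particular this equality follows from $(C_k)$.
\end{lemma}

\begin{proof}
The form $u=G\varphi$ lies in $\Dom(d_{\min})\cap\Dom(d^t_{\min})$. By assumption $du\in\Dom(d^t_{\min})$, and so $dd^tu=\varphi-\lambda u-d^tdu\in L^2$. Hence $u\in\Dom(\Delta_{k,\abs})$. The two resolvents thus agree on a dense subspace.
\end{proof}

\section{Some applications of the Weitzenb\"ock formula}

\subsection{Comparison of $L^q$ and $L^2$ cohomology}

We apply the truncation methods of Moser and Stampacchia to the first order operator $D$.

\begin{prop}\label{reg}
Assume that $\vol_g(M)<\infty$, that $W^{1,2}_0\hookrightarrow L^2$ is compact and that $\ell_k^-$ is infinitesimally form bounded. Let $u\in W$ be a $k$-form.
\begin{enumerate}
\item If $Du\in L^q$ with $2\le q<\infty$, then $|u|^{q/2}\in W^{1,2}_0$.
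\item If {\rm (S)} holds, $\ell_k^-\in\K(M)$ and $Du\in L^\infty$, then $u\in L^\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $a=q/2-1$, $F=\min(|u|,N)^a$ and $v_N=Fu\in W$. We have $|u||dF|\le\frac a{a+1}|d|v_N||$, so that
$$|Dv_N|\le F|Du|+\tfrac a{a+1}|\nabla v_N|.$$
In \eqref{gaff} the last term can be absorbed if $\epsilon$ is small. As $\min(|u|,N)^q\le|v_N|^2$, H\"older's inequality gives
$$\|\nabla v_N\|\le C\big(\|Du\|_q\|v_N\|^{1-2/q}+\|v_N\|\big)$$
with $C$ independent of $N$. Suppose that the increasing sequence $\|v_N\|$ is unbounded. Then the functions $|v_N|/\|v_N\|$ are bounded in $W^{1,2}_0$, have $L^2$ norm one and tend to zero a.e. This contradicts compactness. So $|v_N|$ is bounded in $W^{1,2}_0$, and it increases to $|u|^{q/2}$. This proves the first point.

For the second, put $V=\ell_k^-$ and $f=|u|^2$. By the first point $f\in W^{1,2}_0$, and $f\in L^p$ for all $p<\infty$. For $0\le\phi\in C_c^\infty$ we have $(Du,D(\phi u))=(\nabla u,\nabla(\phi u))+(L_ku,\phi u)$. Expanding, we get
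$$\Delta_0f\le2Vf+2|Du|^2+d^t\beta,\qquad\text{where }\langle\beta,\xi\rangle=2\langle Du,\xi\cdot u\rangle.$$
Choose $\lambda$ with $\|R_\lambda V\|_\infty\le1/4$, and let $z\in W_0^{1,2}$ solve $(\Delta_0+\lambda)z=\lambda f+2|Du|^2+d^t\beta$. The data $f$, $|Du|^2$ and $\beta$ lie in $L^{2m}$. Testing with $(z-t)_+$ and using (S), we find
$$(t'-t)\vol\{z>t'\}^{\frac12-\frac1m}\le C\vol\{z>t\}^{\frac12-\frac1{2m}},\qquad t'>t\ge0.$$
The exponent on the right is the larger one, so $z$ is bounded above by \cite[Lemme 4.1]{Sta}. The maximum principle gives $f\le z+Tf$, where $Th=2R_\lambda(Vh)$. The operator $T$ preserves positivity. It has norm at most $1/2$ on $L^\infty$ and, by \eqref{kato}, on $W^{1,2}_0$ with the norm $(\|dh\|^2+\lambda\|h\|^2)^{1/2}$. Iterating, we obtain $f\le2\|z_+\|_\infty$.
\end{proof}

\begin{proof}[Proof of Th. \ref{A}]
Let $(u_n)$ be a bounded sequence of $k$-forms in $W$. Then $(|u_n|)$ is precompact in $L^2$, so the $u_n$ have uniformly small $L^2$ norm outside large compact sets. By Rellich's theorem $(u_n)$ is precompact in $L^2$. Hence $\Delta_{k,\abs}=\Delta_k^{\Fr}$ has compact resolvent, and $d_{k-1,\max}$ and $d_{k,\max}$ have closed range.

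Let $\eta\in\Dom(d_{k,\max})$ satisfy $d\eta\in L^q$. Decompose
\begin{equation}\label{gauge}
\eta=u+d\xi,\qquad u\in\ker(d^t_{\min}),\quad\xi\in\Dom(d_{k-1,\max}).
\end{equation}
Then $u$ is in the form domain of $\Delta_{k,\abs}$, so $u\in W$, and $Du=d\eta$. By Prop. \ref{reg}, $u\in L^q$. The case $d\eta=0$ shows that $\gamma^k_q$ is surjective. The general case shows that
$$\im(d_{k,\max,q})=L^q\Omega^{k+1}\cap\im(d_{k,\max,2}),$$
which gives the other two items. For $q<\infty$ we only used the first point of Prop. \ref{reg}.
\end{proof}

\subsection{Equality of the absolute and the Friedrichs extension}

We need two estimates of Caccioppoli type. The first rests on the refined Kato inequality for Dirac operators \cite{CGH}.

\begin{lemma}\label{trunc}
Let $\Theta,D\Theta\in L^2$, and let $\ell_j^-\in\K(M)$ for each degree $j$ occurring in $\Theta$. Fix $0<b<\frac m{2(m-1)}$ and put $v_N=\max(1,|\Theta|/N)^{-b}\,\Theta$ for $N\ge1$. Then, for every compactly supported Lipschitz function $0\le\phi\le1$,
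\begin{equation}\label{tr}
\|\nabla(\phi v_N)\|\le C\big(\|\Theta\|+\|D\Theta\|+\||d\phi|v_N\|\big),
\end{equation}
with $C$ independent of $N$ and $\phi$. If moreover $M$ is $s$-parabolic with $s>2$ and $v_1\in L^{2s/(s-2)}$, then $\Theta\in W$.
\end{lemma}

\begin{proof}
By ellipticity $\Theta\in W^{1,2}_{\rm loc}$. Put $f=|\Theta|$, and at a given point choose an orthonormal frame with $df=|df|e_1$. From $D=\sum e_i\cdot\nabla_i$ we get
$$|df|\le|\nabla_1\Theta|\le|D\Theta|+\sqrt{m-1}\,\Big(\sum_{i>1}|\nabla_i\Theta|^2\Big)^{1/2}.$$
Hence $|\nabla\Theta|^2\ge\kappa|df|^2-C_\kappa|D\Theta|^2$ for every $\kappa<\frac m{m-1}$. Fix such a $\kappa$ with $\kappa>2b$. On $\{f>N\}$, with $F=(N/f)^b\le1$, we have
\begin{gather*}
|\nabla v_N|^2=F^2\big(|\nabla\Theta|^2-(2b-b^2)|df|^2\big)\ge(b^2+\kappa-2b)F^2|df|^2-C_\kappa|D\Theta|^2,\\
|Dv_N|\le|D\Theta|+bF|df|.
\end{gather*}
Therefore $|Dv_N|\le\tau|\nabla v_N|+C|D\Theta|$, where $\tau=b(b^2+\kappa-2b)^{-1/2}<1$. The same inequality is trivial a.e. on $\{f\le N\}$. Now apply \eqref{gaff} to $\phi v_N$ with $(1+\epsilon)\tau<1$ and absorb the gradient term. This gives \eqref{tr}.

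Finally $|v_N|\le N^b|v_1|$, so under the last hypothesis $\||d\phi_n|v_N\|\to0$ as $n\to\infty$. Thus the $v_N$ lie in $W$ and are bounded there. They converge to $\Theta$ in $L^2$.
\end{proof}

\begin{lemma}\label{cacc}
Let $\ell_j^-\in\K(M)$ and $1<p\le2$, and let $\lambda$ be large. If $\theta$ is a smooth $j$-form with $(\Delta+\lambda)\theta=\psi$, and $\phi\ge0$ is Lipschitz with compact support, then
$$\int_{\theta\ne0}\phi^2|\theta|^{p-2}|\nabla\theta|^2+\int\phi^2|\theta|^p\le C\int|d\phi|^2|\theta|^p+C\int\phi^2|\theta|^{p-1}|\psi|.$$
\end{lemma}

\begin{proof}
Put $f=(|\theta|^2+\delta)^{1/2}$ and pair the equation with $\phi^2f^{p-2}\theta$. Since $|df|\le|\nabla\theta|$, we obtain
$$\int\phi^2f^{p-2}\big((p-1)|\nabla\theta|^2+\lambda|\theta|^2\big)\le\int\big(2\phi|d\phi|f^{p-1}|\nabla\theta|+\ell_j^-\phi^2f^p+\phi^2f^{p-1}|\psi|\big).$$
Use Young's inequality for the first term on the right. For the second, apply infinitesimal form boundedness to $\phi f^{p/2}$. The two terms together are then at most
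$$\frac{p-1}2\int\phi^2f^{p-2}|\nabla\theta|^2+C_0\int(|d\phi|^2+\phi^2)f^p,$$
with $C_0$ independent of $\lambda$ and $\delta$. Take $\lambda\ge C_0+1$ and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Th. \ref{B}]
\emph{Case 1.} Let $\Theta$ be a $k$-form in $\Dom(d_{\max})\cap\Dom(d^t_{\max})$. The hypothesis on $s$ allows the choice $b=2/s$ in Lemma \ref{trunc}. Then $|v_1|^{2s/(s-2)}\le|\Theta|^2$, and so $\Theta\in W$. Thus the two extensions have the same form domain, and they coincide.

In view of Case 1 we assume from now on that $s<4$. Fix $\varphi\in\Omega^k_c$ and put $u=G\varphi$. The idea is that the boundedness of $u$ improves the integrability of its derivatives from $L^2$ to $L^s$. We use the cut-off functions $\phi=\phi_n^{s/2}$, and constants do not depend on $n$.

\emph{Case 2.} Put $\theta=du$ and $p=s-2\in(1,2)$. Integration by parts gives
$$\int\phi^2|\theta|^s=\big(u,d^t(\phi^2|\theta|^p\theta)\big)\le C\|u\|_\infty\int\big(\phi^2|\theta|^p|\nabla\theta|+\phi|d\phi||\theta|^{p+1}\big).$$
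We have $(\Delta+\lambda)\theta=d\varphi$, which has compact support. By the Cauchy-Schwarz inequality, Lemma \ref{cacc} and H\"older's inequality,
\begin{align*}
\int\phi^2|\theta|^s&\le C\int_{\theta\neq0}\phi^2|\theta|^{p-2}|\nabla\theta|^2+C\int|d\phi|^2|\theta|^p\\
&\le C+C\int|d\phi|^2|\theta|^p\le C+C\|d\phi_n\|_s^2\Big(\int\phi^2|\theta|^s\Big)^{p/s}.
\end{align*}
Since $p<s$, Fatou's lemma shows that $\theta\in L^s$. By \eqref{res} the form $\theta_0=\theta-Gd\varphi$ lies in $L^s$ too, and $(\Delta+\lambda)\theta_0=0$. Lemma \ref{cacc} now gives
$$\int\phi_n^2|\theta_0|^p\le C\|d\phi_n\|_s^2\|\theta_0\|_s^p\to0.$$
So $(C_k)$ holds, and Lemma \ref{crit} applies.

\emph{Case 3.} Put $\Theta=Du$. This form has degrees $k\pm1$, and $D\Theta=\varphi-\lambda u\in L^2\cap L^\infty$. The hypothesis on $s$ allows the choice $b=2-s/2$ in Lemma \ref{trunc}. Write $v=v_1$, $z=\phi|v|$ and $Y=\|z\Theta\|$. Considering separately $|\Theta|\le1$ and $|\Theta|>1$, we see that
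\begin{equation}\label{pw}
|v|^{2s/(s-2)}\le|v|^2|\Theta|^2.
\end{equation}
Hence $\||d\phi|v\|\le\frac s2\|d\phi_n\|_sY^{1-2/s}$, and \eqref{tr} gives $\|dz\|\le C(1+Y^{1-2/s})$. Integrating by parts,
$$Y^2=\big(u,D(z^2\Theta)\big)\le\|u\|_\infty\big(\|D\Theta\|_\infty\|\Theta\|^2+2Y\|dz\|\big)\le C\big(1+Y+Y^{2-2/s}\big).$$
So $Y$ is bounded. By \eqref{pw} and Fatou's lemma $v\in L^{2s/(s-2)}$, and Lemma \ref{trunc} shows that $du$ and $d^tu$ lie in $W$. Applying $\Delta+\lambda$ to them gives $d\varphi$ and $d^t\varphi$. Therefore $du=Gd\varphi$ and $d^tu=Gd^t\varphi$. These are $(C_k)$ and $(C_{k-1})$, and we conclude by Lemma \ref{crit}.

The last assertion of the theorem follows from Th. \ref{A}.
\end{proof}

\begin{rem}
If $(A_j)$ holds for all $j$, then $D_{\min}=d_{\max}+d^t_{\min}$, which is self-adjoint. Thus $d+d^t$ is essentially self-adjoint on every $3$-parabolic manifold whose curvature operator is bounded below.
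\end{rem}

\subsection{The $L^p$-Stokes theorem}

As in \cite{Bei} we approximate by bounded forms and then cut off. The Sobolev inequality is replaced by a gradient estimate for $p\le2$, obtained by Stein's argument as in \cite{CD}.

\begin{proof}[Proof of Th. \ref{C}]
Property $(C_k)$ holds for all large $\lambda$. For $3<s<4$ this was shown in Case 2 above, and for the other values of $s$ we have $(A_k)$ and $(A_{k+1})$. Let $\varphi\in\Omega_c^k$ and $\psi\in\Omega_c^{k+1}$. The forms $G\varphi$ and $dG\varphi=Gd\varphi$ lie in $L^1\cap L^\infty$. So $\|d\phi_n\wedge G\varphi\|_p\to0$ for $1<p\le s$, by H\"older's inequality. Arguing in the same way for $G\psi$, we get
\begin{equation}\label{mins}
G\varphi\in\Dom(d_{\min,p}),\qquad G\psi\in\Dom(d^t_{\min,p}),\qquad1<p\le s.
\end{equation}

Now let $s'\le p\le2$ and $u=G\varphi$. Apply Lemma \ref{cacc} with $\phi_n$ and let $n\to\infty$. Together with \eqref{res} this yields
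$$\|\nabla u\|_p^p\le\Big(\int_{u\ne0}|u|^{p-2}|\nabla u|^2\Big)^{p/2}\Big(\int|u|^p\Big)^{1-p/2}\le C\|\varphi\|_p^p.$$
By density and \eqref{mins}, $G$ maps $L^p\Omega^k$ into $\Dom(d_{\min,p})$. Let $\eta\in\Dom(d_{k,\max,p})$. Using \eqref{mins} with the exponent $p'\le s$, we find
$$(G\eta,d^t\psi)=(\eta,d^tG\psi)=(d\eta,G\psi)=(Gd\eta,\psi),$$
that is $dG\eta=Gd\eta$. Moreover $\lambda G\to1$ strongly on $L^p$ as $\lambda\to\infty$, by \eqref{res} and the identity $\lambda G\varphi=\varphi-G\Delta\varphi$. So $\lambda G\eta\to\eta$ in the graph norm, and $\eta\in\Dom(d_{\min,p})$.

Exchanging $d$ and $d^t$ shows that $d^t_{\max,p}=d^t_{\min,p}$ on $(k+1)$-forms for $s'\le p\le2$. Taking adjoints gives the theorem for the exponents in $[2,s]$.
\end{proof}

\begin{rem}\label{range}
Let $s\ge4$ be an integer and $s-1\le k\le m-s$. The complement of $T^{m-s}$ in the flat torus $T^m$ is $s$-parabolic. Let $\chi$ be a cut-off function equal to $1$ near $T^{m-s}$, let $x$ denote the coordinates on $T^{m-s}$, and let $\sigma$ be the pull-back of the volume form of the unit normal sphere. The form $\alpha=\chi\,dx^I$ lies in every $\Dom(d_{\max,p})$, and $\beta=\chi\,\sigma\wedge dx^{I^c}$ does so for $p<s'$. Since $\int d(\alpha\wedge\beta)\ne0$, the Stokes theorem in degree $k$ fails for $p>s$ (take $|I|=k$) and for $1<p<s'$ (take $|I|=m-k-1$).
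\end{rem}

\subsection{Sharpness}

\begin{prop}\label{sharp}
\begin{enumerate}
\item For every $2<s<3$ there are $k$ and an $s$-parabolic manifold satisfying {\rm (S)}, with $L_j$ bounded below for $k-1\le j\le k+2$, on which $d_{k,\max}\ne d_{k,\min}$ and, for all large $q$, $\gamma_q^k$ is not surjective and $\gamma_q^{k+1}$ is not injective.
\item There is a manifold satisfying {\rm (S)} and $(A_m)$ on which $\gamma_q^m$ is not injective for large $q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M=(0,3)\times T^{m-1}$ and $g=dr^2+w(r)^{2a}|dx|^2$. Here $w>0$ is smooth, $w=r$ on $(0,1]$, $w=3-r$ on $[2,3)$, $0<a<1$, and $A:=(m-1)a\ne1$. The two ends are isometric, so we compute near $r=0$, where the volume form is $r^Adr\,dx$. The volume is finite, and linear cut-off functions show that $M$ is $s$-parabolic for $s<A+1$.

After multiplying lengths by $2^i$, the shell $\{2^{-i-1}<r<2^{-i+1}\}$ is uniformly quasi-isometric to the product of a fixed interval and a flat torus with injectivity radius bounded below. So $\|f\|^2_{2m/(m-2)}\le C(\|df\|^2+\|f/w\|^2)$ for $f$ supported in a shell. By a dyadic partition of unity this holds for all $f\in C_c^\infty(M)$. As $A\ne1$, Hardy's inequality in $r$ gives $\|f/w\|\le C(\|df\|+\|f\|)$. Hence (S) holds.

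Let $1\le l\le m-1$ satisfy $2la<A+1$, so that $\omega=dx^1\wedge\dots\wedge dx^l\in L^2$. We claim that $\gamma_q^l$ is not surjective and $\gamma_q^{l+1}$ is not injective for $q>(A+1)/(la)$. Take $\psi\in C_c^\infty(1,2)$ with integral one and put
$$\tau_t=t^{-1}\psi(r/t)\,dr\wedge dx^{l+1}\wedge\dots\wedge dx^{m-1}.$$
These forms are closed, have compact support, and satisfy $\|\tau_t\|_{q'}\le Ct^{la-(A+1)/q}\to0$ as $t\to0$. But $\int(\omega-d\xi)\wedge\tau_t=\int\omega\wedge\tau_t$ is a nonzero constant. So no form $\omega-d\xi$ lies in $L^q$. Next let $\chi(r)$ equal $1$ near $0$ and $0$ near $3$. The form $d(\chi\omega)$ has compact support and is exact in $L^2$. If it had a primitive $\zeta\in L^q$, then $\chi\omega-\zeta$ would be closed. It would therefore have the same pairing with $\tau_t$ and with the translate of $\tau_t$ supported in $\{t<3-r<2t\}$. The first pairing has a nonzero limit and the second tends to zero. This proves the claim.

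For the second point take $A<1$ and $l=m-1$, and note that $(A_m)$ holds on every manifold.

For the first point we compute the curvature. Near $r=0$ the curvature operator is diagonal in the coordinate frame, with sectional curvatures $K_{0i}=a(1-a)r^{-2}$ and $K_{ij}=-a^2r^{-2}$, where the index $0$ stands for $r$. So the Weitzenb\"ock term is diagonal too, with eigenvalue $\sum_{i\in I,j\notin I}K_{ij}$ on $e^I$. This equals
$$na\big(1-(m-n)a\big)r^{-2},$$
where $n$ is the cardinality of whichever of $I$, $I^c$ does not contain $0$. Take $k\ge3$, $m=2k+1$, $a=1/(k+2)$ and $l=k$. Then $L_j\ge0$ near the ends for $k-1\le j\le k+2$. Moreover $2la=A$, and $A+1=3-\frac4{k+2}>s$ for large $k$. Finally $\omega'=dx^{k+1}\wedge\dots\wedge dx^{2k}$ is closed and square integrable, and $\int d(\chi\omega)\wedge\omega'\ne0$. So $\chi\omega\notin\Dom(d_{\min})$.
\end{proof}

\section{Geometric and topological applications}

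\subsection{Background on stratified spaces}

Let $X$, $M=\reg(X)$ and $g$ be as in Th. \ref{D}; we use the definitions of \cite[\S 3.1]{Bei}. Normalization changes neither $M$ nor the intersection cohomology, so \emph{we assume that $X$ is normal}. A point in a stratum of codimension $c$ has a basis of neighbourhoods $U=B\times C_\epsilon(Z)$. Here $B\subset\R^{m-c}$ is a ball and $C_\epsilon(Z)$ is the cone of radius $\epsilon$ over the link $Z$. The set $U\cap M$ is connected, and on it $g$ is quasi-isometric to
\begin{equation}\label{model}
|dx|^2+dr^2+r^2g_Z,
\end{equation}
with $g_Z$ an iterated conic metric. For regular points we put $c=0$ and $U=B$. The length distance $\rho$ of $M$ extends to $X$ and is locally comparable with the distance of \eqref{model}.

The manifold $M$ is $2$-parabolic \cite{BG}. Small balls of radius $t$ have volume comparable to $t^m$, the scale invariant $L^2$ Poincar\'e inequality holds on them, and (S) holds. See \cite[\S 3.1]{ACM}; these properties are invariant under quasi-isometries. By \cite{Stu} they imply two-sided Gaussian bounds for the heat kernel. Thus the kernel of $R:=R_1$ is comparable to $\rho^{2-m}$, that is
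\begin{equation}\label{green}
C^{-1}If\le Rf\le C\,If\quad\text{for }f\ge0,\qquad\text{where } If(x):=\int_M\rho(x,y)^{2-m}f(y)\,dy.
\end{equation}
The mean of $\rho(\cdot,y)^{2-m}$ over $B(x,t)$ is comparable to $\max(t,\rho(x,y))^{2-m}$. So if $If_1\le If_2$ a.e. on an open subset of $X$, then $If_1\le C\,If_2$ everywhere on it.

Let $S_c$ be the union of the strata of codimension at least $c$, and let $\rho_c=\rho(\cdot,S_c)$, with $\rho_c=\infty$ if $S_c$ is empty. There is a finite measure $\nu$ on $X$ with
$$\nu(B(x,t))\ge t^{m-c}\qquad(x\in S_c,\ 0<t<1).$$
To construct it, argue by induction on the depth. In a chart at a stratum of codimension $c'\ge c$ take the Lebesgue measure of $B\times\{\text{vertex}\}$. If $c'>c$, add $dx\otimes r^{c'-c-1}dr\otimes\nu_Z$, where $\nu_Z$ is the corresponding measure on the link. At a point with radial coordinate $r$, the first measure gives the bound for $t>2r$ and the second for $t\le2r$, up to a constant. Then sum over a finite cover and rescale.

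Two consequences follow. First, $S_c$ is covered by $Ct^{c-m}$ balls of radius $t$. Second, $\int\rho(x,y)^{2-m}d\nu(x)\ge C^{-1}\rho_c(y)^{2-c}$. Hence, for $c\ge3$ and $f\ge0$,
\begin{equation}\label{weight}
\vol\{\rho_c<t\}\le Ct^c,\qquad\int\rho_c^{2-c}f\le C\|If\|_\infty.
\end{equation}

\subsection{Singularities of codimension three}

The first two items of Th. \ref{D} both rely on the next estimate.

\begin{lemma}\label{pot}
If $\ell_k^-\in\K(M)$ and $\lambda$ is large, then $R(|\nabla G\varphi|^2)\le R(|\varphi|^2)$ a.e. for every $\varphi\in L^2\Omega^k$.
\end{lemma}

\begin{proof}
As $G:L^2\to W$ and $R:L^1\to L^1$ are continuous, we may take $\varphi\in\Omega_c^k$. By \eqref{kato} and \eqref{green}, $\ell_k^-\in L^1$. Put $V=(\ell_k^--N)_+$. For every $\tau>0$ the heat kernel bound gives
$$RV\le\int_0^\tau e^{-t\Delta_0^{\Fr}}\ell_k^-\,dt+C_\tau\|V\|_1.$$
Hence $\|RV\|_\infty\to0$ as $N\to\infty$. The triangle inequality yields the classical $3G$ inequality
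$$\rho(x,z)^{2-m}\rho(z,y)^{2-m}\le2^{m-2}\rho(x,y)^{2-m}\big(\rho(x,z)^{2-m}+\rho(z,y)^{2-m}\big).$$
So we can fix $N$ such that the operator $Th=2R(Vh)$ satisfies $T1\le\frac12$ and $T(Rh)\le\frac12Rh$ for all $h\ge0$.

Let $\lambda\ge N+1$, $u=G\varphi$ and $f=|u|^2\in W^{1,2}_0\cap L^\infty$. By the Weitzenb\"ock formula,
$$(\Delta_0+1)f+2|\nabla u|^2=2\langle\varphi,u\rangle+(1-2\lambda)f-2\langle L_ku,u\rangle\le|\varphi|^2+2Vf.$$
Restrict $|\nabla u|^2$ to a compact set, apply the maximum principle, and let the compact set exhaust $M$. We obtain
$$f+2R(|\nabla u|^2)\le R(|\varphi|^2)+Tf.$$
Dropping the gradient term and iterating gives $f\le2R(|\varphi|^2)$, because $T^nf\to0$ uniformly. Thus $Tf\le R(|\varphi|^2)$, and the lemma follows.
\end{proof}

The following lemma is a variant of Cheeger's argument for cones \cite{Ch1}. A weighted bound takes the place of the Witt condition.

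\begin{lemma}\label{min}
Assume that $X$ has no strata of codimension two. If $\theta\in\Dom(d_{\max})$ and $\int(\rho_3^{-1}+\rho_4^{-2})|\theta|^2<\infty$, then $\theta\in\Dom(d_{\min})$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty]$. Then $\chi(\rho_4/t)\theta\to\theta$ in the graph norm as $t\to0$. Using a Lipschitz partition of unity, we may therefore assume that $\theta$ has compact support in a chart $B\times C_\epsilon(Z)$ of codimension three. There $Z$ is a smooth closed surface. By quasi-isometry invariance we may use the metric \eqref{model}. Cutting off with $\chi(r/t)$ shows that, for forms $\zeta$ with such a support,
\begin{equation}\label{cut}
\zeta\in\Dom(d_{\max})\ \text{ and }\ r^{-1}dr\wedge\zeta\in L^2\quad\Longrightarrow\quad\zeta\in\Dom(d_{\min}).
\end{equation}

Write forms as sums of products of a form on $Z$ and a form in $(x,r)$, in this order. The components of degree $l$ on $Z$ carry the weight $r^{2-2l}$ in the squared $L^2$ norm. Let $\Pi$ be the harmonic projection of $Z$ and $P=d_Z^t\Delta_Z^{-1}(1-\Pi)$, both acting on the first factor. In distributions $d\Pi=\Pi d$ and $dP+Pd=1-\Pi$. Since $P$ lowers $l$ by one, $\|r^{-1}P\zeta\|\le C\|\zeta\|$. By \eqref{cut}, $P\theta$ and $Pd\theta$ lie in $\Dom(d_{\min})$. Hence so does $\theta-\Pi\theta=dP\theta+Pd\theta$.

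It remains to treat $\theta=h\wedge(\alpha+dr\wedge\beta)$, where $h$ is a harmonic $l$-form on $Z$ and $\alpha,\beta$ are forms on $B$ depending on $r$. After mollifying in $x$, we may assume that $d_x\beta$ is square integrable for $r^{2-2l}dr\,dx$. Then so is $\partial_r\alpha$. We claim that
$$\int r^{-2l}|\alpha|^2\,dr\,dx\le C\int r^{2-2l}|\partial_r\alpha|^2\,dr\,dx.$$
For $l=0$ this is Hardy's inequality for functions vanishing near $r=\epsilon$. For $l=1,2$ the form $\alpha$ has a limit in $L^2(B)$ as $r\to0$. The limit is zero, because $\int r^{1-2l}|\alpha|^2dr\,dx<\infty$ by hypothesis. So Hardy's inequality applies again. The claim shows that $r^{-1}dr\wedge\theta\in L^2$, and we conclude by \eqref{cut}.
\end{proof}

\begin{proof}[Proof of Th. \ref{D}(1)]
If there are no strata of codimension two or three, then $M$ is $s$-parabolic for all $s<4$ by \eqref{weight}, and Th. \ref{B}(1) applies. Otherwise it is enough to show that $\ell_j^-,\ell_{j+1}^-\in\K(M)$ implies both $(A_j)$ and $(A_{j+1})$.

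Let $\varphi\in\Omega_c^j$, $\psi\in\Omega_c^{j+1}$, $u=G\varphi$ and $v=G\psi$. By Lemma \ref{pot} and \eqref{weight},
\begin{equation}\label{wuv}
\int(\rho_3^{-1}+\rho_4^{-2})\big(|\nabla u|^2+|\nabla v|^2\big)<\infty.
\end{equation}
The function $\phi=\chi(\rho_3/t)$ has compact support in $M$, and so
$$(\phi Du,\Delta v)-(\phi\Delta u,Dv)=(d\phi\cdot Du,Dv).$$
We have $|d\phi|\le C/\rho_3$, and $d\phi$ is supported in $\{\rho_3\le2t\}$. By \eqref{wuv} the right side tends to zero with $t$. Therefore $(Du,\psi-\lambda v)=(\varphi-\lambda u,Dv)$. Since $(Du,v)=(u,Dv)$ on $W$, this reads $(dG\varphi,\psi)=(Gd\varphi,\psi)$. So $(C_j)$ holds, and with it $(A_j)$.

Next, $d^tv=Gd^t\psi\in W$. Hence $d^tdv=\psi-\lambda v-dd^tv\in L^2$, that is $*dv\in\Dom(d_{\max})$. By \eqref{wuv} and Lemma \ref{min}, $*dv\in\Dom(d_{\min})$. Thus $dv\in\Dom(d^t_{\min})$, and Lemma \ref{crit} gives $(A_{j+1})$.
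\end{proof}

\subsection{Intersection cohomology from a single degree}

Let $\mathcal L_q$ be the complex of sheaves on $X$ whose sections over $U$ are the forms on $U\cap M$ that are in $L^q$, together with their differentials, near each point of $U$. These sheaves are fine, so their hypercohomology is $H^\bullet_{q,\max}(M,g)$. Youssin \cite{You} proved that, for $2\le q<\infty$, $\mathcal L_q$ is the intersection complex of \cite{GM} with perversity $\mathfrak p_q$. Explicitly, for each $c\ge2$, with $i:X\setminus S_c\to X\setminus S_{c+1}$ the inclusion, adjunction induces an isomorphism in the derived category
\begin{equation}\label{del}
\mathcal L_q\cong\tau_{\le\mathfrak p_q(c)}Ri_*i^*\mathcal L_q\qquad\text{on }X\setminus S_{c+1}.
\end{equation}
In particular $H^k_{q,\max}(M,g)\cong I^{t-\mathfrak p_q}H^k(X,\R)$ in the notation of \cite{Bei}, and $t-\mathfrak p_2=\underline m$.

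Given $x_0\in B$, let $h_t(x,r,z)=(x_0+t(x-x_0),tr,z)$ for $0<t\le1$. These maps send $U=B\times C_\epsilon(Z)$ into itself and are homotheties of \eqref{model}. Let $E$ be their Euler vector field. A closed $j$-form $\eta\in L^2(U)$ satisfies
\begin{equation}\label{hom}
\eta-h_\delta^*\eta=d\int_\delta^1h_t^*\iota_E\eta\,\frac{dt}t,\qquad|h_t^*\eta|+|h_t^*\iota_E\eta|\le Ct^j\,|\eta|\circ h_t.
\end{equation}
Letting $\delta\to0$ shows that $\mathcal L_\infty$ is a resolution of the constant sheaf. Hence $H^k_{\infty,\max}(M,g)\cong H^k(X,\R)$. As $X$ is normal, \eqref{del} holds for $q=\infty$ with $\mathfrak p_\infty=0$.

Without information in degree $k-1$ we cannot produce primitives in $L^q$ directly. We produce them in a larger complex instead. Call a form $\eta$ \emph{$q$-admissible} at a point if there are a neighbourhood $U$ of that point and a function $0\le F\in L^{q/2}(M)$ such that
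\begin{equation}\label{adm}
I(1_U|\eta|^2)\le IF\quad\text{on }U.
\end{equation}
This implies $\eta\in L^2(U)$. Let $\mathcal A_q\supset\mathcal L_q$ be the complex of sheaves of forms $\eta$ such that $\eta$ and $d\eta$ are $q$-admissible at each point. These sheaves are modules over the Lipschitz functions, hence fine.

\begin{lemma}\label{poin}
Let $2<q\le\infty$ and let $y$ lie in a stratum of codimension $c\ge0$. Then the stalk of $\mathcal A_q$ at $y$ has no cohomology in degrees $j>c/q$.
\end{lemma}

\begin{proof}
Let $\eta$ be a closed $j$-form satisfying \eqref{adm} on $U=B\times C_\epsilon(Z)$. We may assume that $U'=2B\times C_{2\epsilon}(Z)$ is a chart too. For $q<\infty$, integrating $F^{q/2}$ over the cones gives an integrable function on $2B$. Choose $x_0\in B$ at which its Hardy-Littlewood maximal function is finite. If $q=\infty$ or $B$ is a point, any $x_0$ will do. Let $o=(x_0,\text{vertex})$. For $0<t\le1$ we then have
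\begin{equation}\label{max}
\|1_{U'}F\circ h_t\|_{q/2}\le Ct^{-2c/q},\qquad\int_{B(o,t)}F\le Ct^{m-2c/q}.
\end{equation}

Suppose first that $j\ge2$, and fix $\sigma$ with $\max(1,c/q)<\sigma<j$. For $x\in U$ and $z\notin h_tU'$ we have $\rho(h_tx,z)\ge t/C$, and hence $\rho(o,z)\le C\rho(h_tx,z)$. Changing variables twice and using \eqref{adm}, we get for $x\in U$
\begin{align*}
I(1_U|\eta|^2\circ h_t)(x)&\le Ct^{-2}\,IF(h_tx)\\
&\le C\,I(1_{U'}F\circ h_t)(x)+Ct^{-2}\int_{M\setminus h_tU'}\rho(o,z)^{2-m}F(z)\,dz.
\end{align*}
By \eqref{max} and a sum over dyadic annuli, the last term is at most $Ct^{-2\sigma}$. Since $I1$ is bounded below, it follows that
$$I(1_U|\eta|^2\circ h_t)\le IF_t\ \text{ on }U,\qquad F_t=C\big(1_{U'}F\circ h_t+t^{-2\sigma}\big),\qquad\|F_t\|_{q/2}\le Ct^{-2\sigma}.$$
Integrating over $U$ gives $\||\eta|\circ h_t\|_{L^2(U)}\le Ct^{-\sigma}$. So we can let $\delta\to0$ in \eqref{hom}, and $\eta=d\xi$ with $\xi=\int_0^1h_t^*\iota_E\eta\,dt/t$. By the Cauchy-Schwarz inequality $|\xi|^2\le C\int_0^1t^{j+\sigma}|\eta|^2\circ h_t\,dt/t$. Thus $\xi$ satisfies \eqref{adm} with the function $C\int_0^1t^{j+\sigma}F_t\,dt/t$, which lies in $L^{q/2}$ because $j>\sigma$.

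Suppose now that $j=1>c/q$. Then $IF(o)<\infty$ by \eqref{max}, and so $\int_U\rho(o,\cdot)^{2-m}|\eta|^2<\infty$. It follows that
$$\|h_\delta^*\eta\|^2_{L^2(U)}\le C\delta^{2-m}\int_{h_\delta U}|\eta|^2\to0.$$
By \eqref{hom}, $\eta$ is an $L^2$ limit of exact forms. Hence $\eta=df$ with $f\in L^2_{\rm loc}(U\cap M)$. The Poincar\'e inequality holds for $f$ on small balls, as one sees by truncating $f$. Applying it on the dyadic balls centred at $x$ and using the Cauchy-Schwarz inequality, we obtain for a.e. $x$ near $y$
$$|f(x)|^2\le C+C\int_U\rho(x,z)^{1-m}|\eta(z)|^2dz.$$
Since $\int_M\rho(x',x)^{2-m}\rho(x,z)^{1-m}dx\le C\rho(x',z)^{2-m}$, the function $f$ satisfies \eqref{adm} near $y$ with $C(1+F)$ in place of $F$.
\end{proof}

\begin{proof}[Proof of Th. \ref{D}(2)]
By Th. \ref{A} only the injectivity of $\gamma_q^k$ remains. If $\tilde q$ is slightly larger than $q<\infty$, then $\mathfrak p_{\tilde q}=\mathfrak p_q$. By \eqref{del} and induction on $c$, the inclusion $\mathcal L_{\tilde q}\to\mathcal L_q$ is then a quasi-isomorphism. So we may assume that $q>2$ and that no $c/q$ with $2\le c\le m$ is a positive integer.

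We claim that the inclusion $\mathcal L_q\to\mathcal A_q$ has a left inverse in the derived category. On $M=X\setminus S_2$ both complexes resolve the constant sheaf, by Lemma \ref{poin}. Suppose that a left inverse $\pi$ has been found on $X\setminus S_c$. By Lemma \ref{poin}, the cohomology sheaves of $\mathcal A_q$ on $X\setminus S_{c+1}$ vanish above degree $\mathfrak p_q(c)$. So the adjunction map of $\mathcal A_q$ factors uniquely through the truncation, and we can form the composition
$$\mathcal A_q\longrightarrow\tau_{\le\mathfrak p_q(c)}Ri_*i^*\mathcal A_q\stackrel{\pi}{\longrightarrow}\tau_{\le\mathfrak p_q(c)}Ri_*i^*\mathcal L_q\cong\mathcal L_q.$$
By naturality this is a left inverse on $X\setminus S_{c+1}$. The claim follows by induction. In particular $H^k_{q,\max}(M,g)$ injects into $H^k(\mathcal A_q(X))$.

Now let $\omega\in L^q\Omega^k$ be exact in $L^2$. The operator $\Delta_{k,\abs}=\Delta_k^{\Fr}$ has compact resolvent and commutes with the Hodge decomposition. So $\omega=\Delta_k^{\Fr}v$ with $v$ closed, that is $\omega=dd^tv$. The semigroup bounds of Section 1 give
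$$v=e^{-\Delta_k^{\Fr}}v+\int_0^1e^{-t\Delta_k^{\Fr}}\omega\,dt\in L^q.$$
Since $v=G(\omega+\lambda v)$, Lemma \ref{pot} shows that $d^tv$ satisfies \eqref{adm} on $X$ with $F=C|\omega+\lambda v|^2$. Hence $\omega$ is exact in $\mathcal A_q(X)$, and therefore in $L^q$.
\end{proof}

\subsection{Homology manifolds and examples}

\begin{proof}[Proof of Th. \ref{D}(3)]
Suppose that some link is not a real homology sphere. Choose such a link $Z$ at a stratum of least codimension $c$. Then $X\setminus S_c$ is a real homology manifold, and it contains $B\times(0,\epsilon)\times Z$ as an open set. So $Z$ is a compact connected oriented real homology manifold. By Poincar\'e duality there are $1\le j\le(c-1)/2$ and classes of degrees $j$ and $c-1-j$ on $Z$ with nonzero cup product. Bounded forms give a multiplicative resolution of the constant sheaf on $Z$, and they satisfy Stokes' formula by parabolicity. Hence there are bounded closed forms $h,h'$ of these degrees on $\reg(Z)$ with $\int h\wedge h'=1$.

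As $c/j>2$, we can choose $q\ge2$ with $q<c/j<q^*:=qm/(m-2)$. Let $\eta=\chi(x,r)h$, where $\chi$ has compact support in the chart and equals $1$ near its centre. Then $|\eta|+|d\eta|\le Cr^{-j}$, so both forms are in $L^q$. By $(A_j)$, \eqref{gauge}, Prop. \ref{reg} and (S), we have $\eta=u+d\xi$ with $u\in L^{q^*}$ and $\xi\in\Dom(d_{\max})$. Put
$$\tau_t=h'\wedge t^{-1}\psi(r/t)\,dr\wedge\alpha.$$
Here $\psi\in C_c^\infty(1,2)$, $\alpha$ is a smooth top degree form supported near the centre of $B$, and both have integral one. The form $\tau_t$ is closed and bounded, so $\int d\xi\wedge\tau_t=0$ by $2$-parabolicity. For small $t$ we get
$$1=\Big|\int\eta\wedge\tau_t\Big|\le\|u\|_{q^*}\|\tau_t\|_{(q^*)'}\le Ct^{\,j-c/q^*}.$$
The right side tends to zero, which is a contradiction. The last assertion follows from Th. \ref{D}(1).
\end{proof}

\begin{rem}\label{codim2}
Let $T^2\to S^2$ be the double cover branched at four points. Its suspension $X\to S^3$ is branched along four meridians. The pull-back of the round metric is an iterated conic metric of constant curvature one, so $L_k\ge0$ for every $k$. The space $X$ is normal and $H^1(X,\R)=0$, while $H^1_{2,\max}\cong H^1(T^2,\R)=\R^2$. Thus Th. \ref{D}(1) fails when there are strata of codimension two.
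\end{rem}

\begin{rem}
Let $Y$ be an irreducible complex projective variety of dimension $v\ge2$ whose singular locus has complex codimension at least two. With the Fubini-Study metric, $\reg(Y)$ satisfies {\rm (S)} by \cite{LT}. The $t$-neighbourhood of the singular locus has volume $O(t^4)$, so $\reg(Y)$ is $s$-parabolic for $s<4$. By Th. \ref{B}(1), $\ell_k^-\in\K(\reg(Y))$ implies $(A_k)$, and Th. \ref{A} applies. This covers non-isolated singularities, as well as the degrees $v$ and $v\pm1$ excluded in \cite[Th. 0.5]{Bei}.
\end{rem}

\end{document}
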